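\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Synthetic gauge fields stabilize a chiral spin liquid beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, without a mean-field approximation, that synthetic gauge fields produce a chiral spin liquid in the SU($N$) Hubbard model with one atom per site, for every $N\ge2$. For a static flux $2\pi/N$ and anisotropic tunneling, we identify a scaling limit in which an emergent symmetry forbids the couplings that drive magnetic and valence bond order. The spin sector is then integrable, and we obtain its topological order and spinon spectrum. For $N=2$ one diagonal bond is needed, and the spin liquid extends to arbitrarily weak interactions. We also prove a theorem for a flux that depends on flavor and on the local occupations. In the strongly interacting, weak-flux limit there are exactly $N$ ground states on a torus, below a gap with an explicit lower bound independent of the size of the torus.
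\end{abstract}

\maketitle

\textit{Introduction.}---Finding topological order in a Hamiltonian as simple as the Hubbard model is a long-standing aim of quantum magnetism. A leading candidate is the chiral spin liquid (CSL), a Mott insulator with anyonic spinons and neutral chiral edge modes~\cite{KL}. Alkaline earth atoms (AEA) realize the Hubbard model with $N$ flavors, where a large-$N$ expansion favors this phase~\cite{HGR}. Chen, Hazzard, Rey, and Hermele predicted that a synthetic flux $2\pi/N$ extends the CSL on the square lattice to all $N\ge3$ and down to $U/t\approx3.5$~\cite{CHRH}. Their slave-rotor calculation compares a few trial states and has no small parameter at fixed $N$. In this Letter we establish the CSL in two limits that need neither trial states nor large $N$.

Since that prediction, numerical work has found CSLs in chiral SU($N$) spin models~\cite{spinnum} and in the SU(2) triangular Hubbard model with flux~\cite{hubnum}. Parton mean-field studies have mapped out related phase diagrams~\cite{parton}. Partially magnetized CSLs have exact parent Hamiltonians, which arise from Hubbard models with tailored tunneling and interactions, and their gaps have been studied numerically~\cite{Shen}. Coupled-wire constructions yield the CSL analytically~\cite{wires}, but the coupling between wires must be designed, or its more relevant competitors suppressed by frustration or tuning. Our first result shows that the flux itself removes these competitors.

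In parallel, the spectral gap of the Laughlin pseudopotential model has recently been proved~\cite{laughlingap}. Those proofs treat one component, whereas the SU($N$)$_1$ CSL corresponds to a Halperin state with $N-1$ components~\cite{Halperin}. Our second result proves a gap for this topological order, for all $N$, using a different parent Hamiltonian that we derive from the Hubbard model.

\textit{AEA in static and occupation-dependent gauge fields.}---We study
\begin{equation}
H=-\sum_{\langle i,j\rangle,\alpha}t_{ij}e^{i\phi^\alpha_{ij}}c^\dagger_{\alpha,i}c^{\phantom\dagger}_{\alpha,j}+\frac U2\sum_i(n_i-1)^2
\label{H}
\end{equation}
on the square lattice, with one atom per site on average. The sum includes both directions of each bond, and $\alpha=0,\dots,N-1$. We consider two gauge fields.

The \emph{static} field is that of Ref.~\cite{CHRH}. Every flavor acquires the phase $\Phi x$ on the hop $(x,y)\to(x,y+1)$, with $\Phi=2\pi/N$. The only change is that the tunneling is $t$ along $x$ and $t_\perp\ll t$ along $y$. For $N=2$ this flux preserves time reversal, so in that case we replace $c_{x,y}$ in the upward hop by $(c_{x,y}+ic_{x+1,y})/2$. This gives the triangular model of Refs.~\cite{hubnum}, with flux $\pi/2$ per triangle and anisotropic tunneling.

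The \emph{occupation-dependent} field has isotropic tunneling $t$. We place an even number of rows and columns, with spacing $a$, on a square torus of area $L^2=NM$. Each minority flavor $\alpha\ge1$ has $M$ atoms, and the remaining atoms have flavor $0$. We set $\phi^0_{ij}=0$ and, for $\alpha\ge1$,
\begin{align}
\phi^\alpha_{ij}=\pi+\int_{\bm x_j}^{\bm x_i}\!d\bm x\cdot\Big\{&\bm A(\bm x)+\sum_{l\ne i,j}n'_l\,\bm s(\bm x-\bm x_l)\nonumber\\
&\pm\hat{\bm x}\Big[2\pi\sum_{l\ne i,j}n'_l\,w(\bm x-\bm x_l)\Big]^{1/2}\Big\}.
\label{phase}
\end{align}
Here $\nabla\times\bm A=2\pi$, $n'_l$ counts minority atoms on site $l$, and the sign $\pm$ alternates between rows. The function $w$ is a normalized flux profile of range $R$:
\begin{equation}
w=Y*\zeta^2,\qquad Y=(1-R^2\nabla^2)^{-1}\delta^{(2)} .
\label{w}
\end{equation}
Its core is $\zeta(\bm x)=\sigma^{-1}\zeta_1(\bm x/\sigma)$. The fixed function $\zeta_1\ge0$ is smooth, radial, positive definite, and supported in the unit disk, with $\int\zeta_1^2=1$. Finally,
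\begin{equation}
\bm s=-\hat{\bm z}\times\nabla\ln u,\qquad \nabla^2\ln u=2\pi(w-\delta^{(2)}),
\label{s}
\end{equation}
where $\ln u$ is radial and decays exponentially. On the torus, $Y$, $w$, and $\ln u$ are summed over periodic images.

\begin{table}[b]
\begin{tabular}{lccc}
Gauge field & $N$ & Regime & Method\\ \hline
Static~\cite{CHRH} & $\ge3$ & $t_\perp=t$ & mean field\\
Static & $\ge2$ & Eq.~\eqref{window} & scaling limit\\
Eq.~\eqref{phase} & $\ge2$ & $U\to\infty$, $a\to0$ & theorem\\ \hline
\end{tabular}
\caption{Settings in which Eq.~\eqref{H} has a CSL. The lower two rows are obtained here.}
\label{table}
\end{table}

\textit{Results.}---Table~\ref{table} lists the two results. The Supplementary Material contains the derivations.

We begin with the static field. At $t_\perp=0$ each row is an SU($N$) Hubbard chain. We use the known result that its charge gap $\Delta_c$ opens at a Kosterlitz-Thouless transition at $U=U_c$, while its spins stay gapless~\cite{LiebWu,Assaraf,chain}. For $N=2$, $U_c=0$. Monte Carlo gives $U_c/t\approx2.2$ and $2.8$ for $N=3$ and $4$~\cite{Assaraf}. These values are debated~\cite{chain}, and we do not use them.

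Just above $U_c$, the charge correlation length $\xi\sim t/\Delta_c$ is large. Let $G(x,\tau)$ be the right-mover Green function of one chain, and let $v_s$ be its spin velocity. Define
\begin{equation}
\lambda=\frac{t_\perp^2}{t_*^2}=\frac{2\pi Nt_\perp^2}{v_s}\int\!dx\,d\tau\,(x^2+v_s^2\tau^2)|G|^2 .
\label{lambda}
\end{equation}
Up to logarithms, $t_*\sim t\,(\Delta_c/t)^{1-(1/2-1/N)^2}$. We find that the ground state is the SU($N$)$_1$ CSL throughout the window
\begin{equation}
1/\ln\xi\ll\lambda\ll1 .
\label{window}
\end{equation}
It has $N$ ground states on a torus and $N-1$ neutral chiral edge modes. Its spinons form the antisymmetric representations of rank $k=1,\dots,N-1$. For $\xi\to\infty$ at fixed small $\lambda$, their gaps are
\begin{equation}
\Delta_k=\Delta_s\frac{\sin(\pi k/N)}{\sin(\pi/N)},\qquad \Delta_s\propto\Delta_c\,\lambda^{1/N}e^{-1/\lambda}.
\label{gap}
\end{equation}
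The CSL therefore reaches down to the Mott threshold of a single chain, which for $N=2$ means arbitrarily small $U/t$.

The mechanism is a selection rule. Since $\Phi=2k_F$, resonant tunneling connects only the left movers of row $y$ to the right movers of row $y+1$. Each such pair can be rotated in flavor space independently of the others. This emergent symmetry forbids the $2k_F$ exchange that drives magnetic and valence bond order. It allows just one marginal interaction, and that interaction has the sign that opens the CSL gap. Lattice terms that violate the rule vanish as $\xi\to\infty$. At zero flux the rule is absent, and the $2k_F$ exchange dominates at small $t_\perp$. For $t_\perp\gg t_*$ the resonant tunneling instead produces the integer quantum Hall state~\cite{KML}.

This result uses bosonization, the renormalization group, and the stability of gapped phases. It is controlled by $\lambda$ and $1/\ln\xi$, but it is not a mathematical proof. The second result is.

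\textbf{Theorem.} \emph{Let $N\ge2$ and $0<\kappa<1$, and set $J=2t^2/U$. There are $\sigma$, $R$, and $M_0$ with the following property. For every $M\ge M_0$, the levels $E_1\le E_2\le\cdots$ of Eq.~\eqref{H}, with the phases \eqref{phase} and the populations above, have limits}
\begin{equation}
e_k=\lim_{a\to0}\ \lim_{U/t\to\infty}\frac{E_k-E_1}{Ja^2}
\label{limit}
\end{equation}
\emph{that satisfy}
\begin{equation}
e_1=\dots=e_N=0,\qquad e_{N+1}\ge4\pi\kappa/N .
\label{thm}
\end{equation}
\emph{The limiting ground states are}
\begin{equation}
\Psi=F\prod_{j<k}u(\bm x_j-\bm x_k),
\label{gs}
\end{equation}
\emph{where $\bm x_j$ are the minority positions and $F$ is a torus Halperin state with $\mathsf K_{\alpha\beta}=1+\delta_{\alpha\beta}$.}

This $\mathsf K$ is a Gram matrix of the SU($N$) root lattice, so the topological order is again SU($N$)$_1$. In terms of the filling $\bar n=a^2/N$ of each minority flavor, the gap is at least $4\pi\kappa J\bar n$. This comes arbitrarily close to the composite-fermion cyclotron energy $4\pi J\bar n$. The theorem includes $N=3$ and $4$ in the Heisenberg limit. There a flavor-independent flux drops out of the superexchange, and Ref.~\cite{CHRH} finds valence bond solids.

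The bound \eqref{thm} is uniform in $M$, but the limits \eqref{limit} are taken first. We do not prove that one choice of $a$ and $U$ works for all sizes.

\textit{Gauge field implementation.}---Laser-assisted tunneling~\cite{laser} suits the static scheme, because it sets $\Phi$ and $t_\perp$ independently of $t$. The flux need not be exact. A detuning $q$ inserts $\cos qx$ into Eq.~\eqref{lambda}, which has little effect for $|q|\xi\ll1$.

Occupation-dependent Peierls phases have been demonstrated at short range~\cite{Gorg}, and synthetic flux attachment has been proposed~\cite{Valenti}. Equation~\eqref{phase} requires a much longer range and a strongly polarized gas, with the symmetry reduced to U($N-1$)$\times$U(1). We offer it as an existence result rather than an experimental protocol.

\textit{Preparation and detection.}---The gaps are small in both controlled limits, so neither result relaxes the temperature requirements. Equation~\eqref{gap} suggests working at $t_\perp$ of order $t_*$, where our expansion ends. We have not shown that this CSL region connects to the isotropic model of Ref.~\cite{CHRH}, nor that its transition to the quantum Hall state is direct.

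The static scheme has a specific spectroscopic signature. In the scaling limit the spinons move along the rows. Spin-dependent Bragg spectroscopy should then find a continuum with threshold $(4\Delta_s^2+v_s^2q_x^2)^{1/2}$, independent of $q_y$ and far below the charge gap.

\appendix
\begin{center}{\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Static gauge field: scaling limit}

We expand about Mott chains with a small charge gap, as Ref.~\cite{ET} did at zero flux.

\emph{Single chain.}---We take the following description from Ref.~\cite{Assaraf}. With $k_F=\pi/N$, write $c_\alpha\simeq e^{ik_Fx}\psi_{R\alpha}+e^{-ik_Fx}\psi_{L\alpha}$. The spin sector is the SU($N$)$_1$ Wess-Zumino-Witten (WZW) model. Its currents $\mathcal J^{R}_{\alpha\beta}$ are the traceless parts of ${:}\psi^\dagger_{R\alpha}\psi_{R\beta}{:}$, and likewise for $L$. There is a marginally irrelevant coupling $\gamma\,\mathrm{tr}\,\mathcal J^R\mathcal J^L$. The charge sector is a sine-Gordon model with Luttinger parameter $K$. Its umklapp term $\prod_\alpha\psi^\dagger_{R\alpha}\psi_{L\alpha}$ has dimension $NK$. Near $U_c$, therefore, $K=2/N$ up to logarithmic corrections at lengths $1\ll r\ll\xi$.

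At this $K$, a primary field that removes $k_R$ right movers and $k_L$ left movers has dimension
\begin{equation}
\frac{(k_R+k_L)^2}{8}+\frac{(k_R-k_L)^2}{2N^2}+h_{k_R}+h_{k_L},
\label{dim}
\end{equation}
where $h_k=k(N-k)/2N$ with $k$ taken modulo $N$. Thus $\psi_R$ and $\psi_L$ have dimension $d/2$, with
\begin{equation}
d=1+(1/2-1/N)^2<5/4 .
\end{equation}
Equation~\eqref{dim} has two further consequences. First, every nontrivial field has dimension at least $1/2$. Second, every other field of unit charge has dimension at least $d/2+1/3$. Indeed, such a field is a descendant, or has two nonzero $h$'s (possible only for $N\ge3$), or has $|k_R-k_L|\ge2N-1$.

\emph{Resonant tunneling.}---The four bilinears of $\psi_{R,L}$ in $e^{i\Phi x}c^\dagger_{x,y+1}c_{x,y}$ have wave numbers $0$, $\Phi$, $\Phi$, and $2\Phi$. For $N\ge3$ the only nonoscillating term is
\begin{equation}
H_\perp=-t_\perp\sum_y\int\!dx\,(O_y+O_y^\dagger),
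\label{res}
\end{equation}
with $O_y=\sum_\alpha\psi^\dagger_{R\alpha,y+1}\psi_{L\alpha,y}$. For $N=2$, the combination $(c_{x,y}+ic_{x+1,y})/2$ contains $\psi_L$ with weight one and $\psi_R$ with weight zero, so Eq.~\eqref{res} holds there too.

The operator $O_y$ has dimension $d$. We take $\xi\to\infty$ with its strength at length $\xi$, namely $(t_\perp/t)\xi^{2-d}\sim\sqrt\lambda$, held fixed. Up to logarithms, the remaining couplings at that length are as follows.

(i) Other nonoscillating terms of first order in $t_\perp$ have dimension at least $d+1/3$. Their strength is $O(\xi^{-1/3})$.

(ii) Terms generated at the lattice scale, including those from oscillating tunneling, have coefficients $O(t_\perp^2)$ and dimension at least $1$. Their strength is $O(\xi^{2d-3})$, which is $O(\xi^{-1/2})$.

(iii) Irrelevant terms within a chain are $O(\xi^{-1})$.

(iv) The coupling $\gamma$ is $O(1/\ln\xi)$.

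The limit theory therefore consists of the sine-Gordon models, the WZW models, and Eq.~\eqref{res}. We solve it first and then restore (i)--(iv).

\emph{Link symmetry.}---Call $(\psi_{L,y},\psi_{R,y+1})$ link $y$. The umklapp term is invariant under separate SU($N$) rotations of right and left movers. Hence the limit theory has an independent SU($N$) symmetry on every link.

For small $\lambda$ the charge sector is gapped, and integrating it out gives a local spin Hamiltonian. A spin primary of chain $y$ has $N$-alities $(k_y,-k_y)$ in its right and left sectors. Invariance under the center of each link group requires $k_{y+1}=k_y$ for all $y$. A local operator involves finitely many chains, so all its $k_y$ vanish and it is built from currents. The link singlets of dimension at most two are then the stress tensors and one current product per link. To all orders in $\lambda$, up to irrelevant terms,
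\begin{equation}
H_{\rm spin}=\sum_y\Big[H^{\rm WZW}_y+g\!\int\!dx\,\mathrm{tr}\,\mathcal J^R_{y+1}\mathcal J^L_y\Big].
\label{spin}
\end{equation}

\emph{Sign and size of $g$.}---Let $z=v_s\tau-ix$. Averaging over the charge sector and using the SU($N$)$_1$ operator product expansion gives
\begin{align}
\psi^\dagger_{R\alpha}(x,\tau)\psi_{R\beta}(0)&\to G\,[\delta_{\alpha\beta}+2\pi z\,\mathcal J^R_{\alpha\beta}+\cdots],\nonumber\\
\psi_{L\alpha}(x,\tau)\psi^\dagger_{L\beta}(0)&\to G^*[\delta_{\alpha\beta}-2\pi\bar z\,\mathcal J^L_{\beta\alpha}+\cdots].
\end{align}
The brackets involve only the spin sector. Their coefficients can therefore be read off from free fermions, for which $G=1/2\pi z$. Parity and charge conjugation of the limit theory make the two prefactors complex conjugates.

The second-order correction to the action is $-t_\perp^2\sum_y\iint O_yO_y^\dagger$. Multiplying the two expansions gives
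\begin{equation}
g=4\pi^2t_\perp^2\int\!dx\,d\tau\,|z|^2|G|^2>0 .
\end{equation}
Then $\lambda=Ng/2\pi v_s$ is Eq.~\eqref{lambda}. We have $|G|\sim r^{-d}$ for $r\ll\xi$, with exponential decay beyond. The integral is therefore dominated by $r\sim\xi$ and scales as $\xi^{4-2d}$, which gives $t_*$.

\emph{Spectrum and topological order.}---Equation~\eqref{spin} is a sum of commuting link Hamiltonians, of the form used in Refs.~\cite{wires}. Each is the spin sector of the SU($N$) chiral Gross-Neveu model. Its coupling obeys $d\lambda/d\ln r=\lambda^2-\lambda^3/N+\cdots$. For $\lambda>0$, the exact solution has $N$ gapped vacua and particles in the antisymmetric representations, with the masses \eqref{gap} for cutoff $\Delta_c$~\cite{GN}. Relative $O(\lambda)$ corrections to $g$ and $v_s$ change only the prefactor of $\Delta_s$.

On a ring whose length is a multiple of $N$, chain $y$ has sectors $(k_y,-k_y)$ with $k_y\in\mathbb Z_N$. Link $y$ carries $N$-ality $k_{y+1}-k_y$, so it contains a massive particle unless $k_{y+1}=k_y$. When they are equal, it has one vacuum for each common value. This gives $N$ ground states on the torus. With open boundaries in $y$, one chiral SU($N$)$_1$ theory on each edge is left uncoupled.

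\emph{Restoring the other couplings.}---The coupling $\gamma$ preserves the center of every link group, so it generates only products of currents. The marginal ones are $O(1/\ln\xi)\ll\lambda$ and stay small down to the scale $\Delta_s$.

Terms that violate the centers are $O(\xi^{-1/3})$ at the scale $\Delta_c$. Magnetic translation along $x$ requires $\sum_yk_y=0$ modulo $N$. Each such term therefore contains primaries on at least two chains and has dimension at least $2-2/N$. Its strength at the scale $\Delta_s$ is at most of order
\begin{equation}
\xi^{-1/3}(\Delta_c/\Delta_s)^{2/N}.
\end{equation}
This is small when $\lambda\ln\xi\gg1$. All corrections are then weak perturbations of a gapped phase, which gives the window \eqref{window}.

\emph{No gauge field.}---At $\Phi=0$ the resonant terms are $\psi_R^\dagger\psi_R$ and $\psi_L^\dagger\psi_L$. Their cross term generates the exchange of dimension $2-2/N$, with strength $O(\lambda)$. It becomes strong at the scale $\Delta_c\lambda^{N/2}\gg\Delta_s$.

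\section{Occupation-dependent gauge field: proof of the theorem}

Trading point flux for smeared flux, with exact zero modes of a Pauli-type Hamiltonian, goes back to Refs.~\cite{GW}. We combine that idea with the Bochner-Kodaira identity~\cite{Hormander} and a density bound based on Kato's convexity inequality~\cite{Kato}. Density bounds for Laughlin-type zero modes were proved in Ref.~\cite{LRY}. Here we need one that holds for all states.

\emph{Continuum Hamiltonian.}---Label the $\mathcal N=(N-1)M$ minority atoms, with wave functions symmetric within each flavor. Write $w_{jk}=w(\bm x_j-\bm x_k)$, and define
\begin{gather}
\bm\Pi_j=-i\nabla_j-\bm A(\bm x_j)-\sum_{k\ne j}\bm s(\bm x_j-\bm x_k),\nonumber\\
D_j=\Pi^x_j+i\Pi^y_j,\qquad \mathcal H=\sum_jD_j^\dagger D_j .
\end{gather}
Near the origin, $\tilde{\bm s}=\bm s-\nabla\arg\bm x$ is smooth. Multiplying locally by $e^{-i\arg(\bm x_j-\bm x_k)}$ therefore removes every singularity, and makes atoms of equal flavor fermions. We define $\mathcal H$ in this gauge. It is an elliptic operator on a smooth line bundle over a compact manifold, so it has discrete spectrum and smooth eigenfunctions.

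Let $\varrho(\bm x)=\sum_lw(\bm x-\bm x_l)$, summed over all minority atoms. Locally $D_j=-2ie^{-\varphi}\bar\partial_je^{\varphi}$, with $\varphi=\frac\pi2\sum_j|\bm x_j|^2-\sum_{j<k}\ln u(\bm x_j-\bm x_k)$. Hence $[D_j,D_k]=0$ and
\begin{gather}
[D_j,D_k^\dagger]=4\pi\{\delta_{jk}[1-\varrho(\bm x_j)]+w_{jk}\},\label{comm}\\
D_j^\dagger D_j=\bm\Pi_j^2-b_j,\qquad b_j=2\pi\Big(1-\sum_{k\ne j}w_{jk}\Big).\label{pauli}
\end{gather}

\emph{Lattice limit.}---On a fixed lattice, second-order degenerate perturbation theory gives the low levels of $H/J$ as $U\to\infty$. The phase on a bond depends only on other sites, so it is the same for both virtual hops. After adding the constant $8\mathcal N$, the effective Hamiltonian is a sum over bonds. Let $P$ exchange the flavors on a bond.
\begin{itemize}
\item A bond with no minority atom contributes $0$.
\item A bond with one contributes $1-e^{i\int}P$, where $\int$ is the line integral in Eq.~\eqref{phase} along the move.
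\item A bond with two contributes $3+P\ge2$.
\end{itemize}
Let $q_a$ be this quadratic form divided by $a^2$.

Take a smooth $\Psi$ that vanishes near all coincidences. The term linear in the alternating sign averages to zero between rows, so by Eq.~\eqref{pauli}
\begin{equation}
q_a[\Psi]\to\sum_j\|\bm\Pi_j\Psi\|^2+2\pi\sum_{j\ne k}\langle w_{jk}\rangle=\langle\mathcal H+2\pi\mathcal N\rangle .
\label{form}
\end{equation}
Coincidences have codimension two and hence zero capacity. Such functions therefore form a core for the limiting form.

Conversely, let normalized $\Psi_a$ have bounded $q_a$, and extend $|\Psi_a|$ by zero to coincident positions. Its discrete Dirichlet form is at most $q_a$. Dropping phases lowers each difference, and $3+P\ge2$ pays for the two blocked hops on a bond with two minority atoms. By the discrete Rellich theorem, $|\Psi_a|$ is precompact in $L^2$, so no weight collects at coincidences.

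Away from coincidences the vector potentials are bounded. A subsequence of $\Psi_a$ thus converges in $L^2$, to the same limit on even and odd rows. The covariant differences converge weakly on each set of rows. Hence $\liminf q_a$ is at least the form \eqref{form} of the limit. That limit lies in the form domain, because sets of codimension two are removable for $H^1$. The min-max principle now gives convergence of every eigenvalue, and of the corresponding spectral subspaces. It remains to analyze $\mathcal H$.

\emph{Zero modes.}---The equations $D_j\Psi=0$ give Eq.~\eqref{gs}, with $F$ in the lowest Landau level of $NM$ flux quanta. Since $u\sim1/|\bm x|$, $\Psi$ is regular exactly when $F$ vanishes at all coincidences. For equal flavors, symmetry makes these zeros double.

Let $\vartheta$ be the odd theta function of the torus and $z_j=x_j+iy_j$. Divide the holomorphic part of $F$ by $\prod_{j<k}\vartheta(z_j-z_k)^{\mathsf K_{\alpha_j\alpha_k}}$. The quotient is entire. Because $\sum_\beta\mathsf K_{\alpha\beta}M=NM$, its multiplier under a period shift of $z_j$ depends only on $\alpha_j$ and on the flavor sums $Z_\beta=\sum_{\alpha_k=\beta}z_k$. It is therefore doubly periodic in each relative coordinate within a flavor. By Liouville's theorem it depends only on the $Z_\beta$. It is then a theta function with matrix $\mathsf K$, and these span a space of dimension $\det\mathsf K=N$~\cite{KVW}.

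\emph{Small parameter.}---Define
\begin{equation}
\delta=\max\Big\{\sup w,\ \sup\frac{|\nabla w|}{w},\ \sup_{|\bm x|\le2\sigma}|\tilde{\bm s}|\Big\}.
\end{equation}
For fixed $\sigma$, we can make $\delta$ arbitrarily small by taking $R$ large and then $L\ge L_0(R)$.

To see this, start on the plane, where $Y=K_0(|\bm x|/R)/2\pi R^2$ with $K_0$ a Bessel function. Then $\sup w\to0$ and $|\tilde{\bm s}|\le\pi|\bm x|\sup w$. The bound $K_1(s)\le C(1+1/s)K_0(s)$ gives $|\nabla w|/w=O(R^{-1/2})$ for $|\bm x|\ge\sqrt R+\sigma$. For smaller $|\bm x|$, the bound $K_1(s)\le1/s$ gives $R^2|\nabla w|=O(1)$, while $2\pi R^2w\ge K_0[(\sqrt R+2\sigma)/R]\to\infty$. Summing over images preserves the bound on $|\nabla w|/w$. It changes the other two quantities by amounts that vanish as $L\to\infty$.

\emph{Density bound.}---Set $\rho_c=1-1/N$ and let $0<\epsilon\le1/4$. Fix one minority atom at $\bm x_0$, and call the others spectators. Let $\chi$ be any smooth spectator wave function with the exchange symmetry above, and write $\langle X\rangle=\int X|\chi|^2$. We claim that, for $\sigma$ large and then $\delta$ small,
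\begin{equation}
\langle\varrho(\bm x_0)\rangle\le(\rho_c+3\epsilon)\langle1\rangle+\frac1{4\pi}\sum_k\|D_k\chi\|^2 ,
\label{density}
\end{equation}
where $k$ runs over spectators. Below, $C$ depends only on $\zeta_1$, and $C_\epsilon$ may also depend on $N$ and $\epsilon$. Constants in $O(\cdot)$ may further depend on $\sigma$. None depends on $R$, $L$, or $\mathcal N$.

Step 1: convexity. Choose a smooth nondecreasing $\theta(\varrho)$ that equals $0$ below $\rho_c+\epsilon$ and $1$ above $\rho_c+2\epsilon$. Let $\Lambda(\varrho)=\int_0^\varrho\theta$. Then
\begin{equation}
\varrho-\rho_c-2\epsilon\le\Lambda(\varrho)\le\theta(\varrho)(\varrho-\rho_c-\epsilon).
\label{Lam}
\end{equation}
By Eq.~\eqref{w}, $(1-R^2\nabla^2)\varrho=\nu$, where $\nu(\bm y)=\sum_l\zeta^2(\bm y-\bm x_l)$. Since $\theta'\ge0$,
\[
(1-R^2\nabla^2)\Lambda(\varrho)\le\Lambda+\theta\,(\nu-\varrho)\le\theta\,(\nu-\rho_c-\epsilon).
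\]
The kernel $Y$ is positive, so for every configuration
\begin{equation}
\Lambda(\varrho(\bm x_0))\le\int\!d\bm y\,Y(\bm x_0-\bm y)\,\theta(\varrho(\bm y))\,[\nu(\bm y)-\rho_c-\epsilon].
\label{kato}
\end{equation}

Step 2: exclusion. Fix $\bm y$ and the disk of radius $\sigma$ around it. Divide the spectator configurations into cells, by specifying which spectators lie in the disk and where all the others are. Let $m$ be the number inside. Within a cell, $\ln\varrho(\bm y)$ varies by at most $2\sigma\delta$, so $\theta(\varrho(\bm y))$ is constant up to $O(\delta)$. Consider a cell on which $\theta$ is not identically zero. There $\varrho(\bm y)\ge\rho_c+\epsilon-O(\delta)$.

Split the spectators in the disk into groups of equal flavor and size at most $\lceil\delta^{-1/2}\rceil$. At most $N-1+m\sqrt\delta$ groups are needed. Take one group and freeze all other atoms. In the smooth gauge, $\chi$ is antisymmetric in the members of the group. Their mutual vector potentials sum to $O(\sqrt\delta)$. Apart from these, all members see the same potential, whose field is
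\[
b(\bm x)=2\pi\Big[1-\sum_{l\notin{\rm group}}w(\bm x-\bm x_l)\Big].
\]
At the center, $\bar b=b(\bm y)\le2\pi[1-\varrho(\bm y)+O(\sqrt\delta)]\le2\pi/N$.

Put $c=4\pi\epsilon/(N-1)\le\pi$ and $\zeta_k=\zeta(\bm x_k-\bm y)$. Suppose first that $\bar b\ge-2\pi$. Then $b=\bar b+O(\delta)$ on the disk. After a common gauge transformation, $D_k=\bar D_k+O(\sqrt\delta)$, where $\bar D$ belongs to the uniform field $\bar b$ on the plane.

The nonzero levels of $\bar D^\dagger\bar D$ are the positive multiples of $2|\bar b|$, each with density $|\bar b|/2\pi$. A zero level occurs only for $\bar b>0$. The projector $Q$ onto energies below $c$ thus has constant density at most $1/N+c/4\pi$, and this also holds at $\bar b=0$. Now $\bar D^\dagger\bar D\ge c(1-Q)$. For fermions, $\sum_k(\zeta Q\zeta)_k\le\mathrm{Tr}\,\zeta Q\zeta\le1/N+c/4\pi$. Moreover $|\nabla\zeta|\le C\sigma^{-2}$, so for small $\delta$
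\[
\|\bar D_k\zeta_k\chi\|^2\le2\|\zeta_kD_k\chi\|^2+C\sigma^{-4}\langle1\rangle .
\]
Summing over the group gives
\begin{align}
\sum_k\langle\zeta_k^2\rangle\le{}&\Big(\frac1N+\frac c{4\pi}\Big)\langle1\rangle\nonumber\\
&+\frac1c\sum_k\big[2\|\zeta_kD_k\chi\|^2+C\sigma^{-4}\langle1\rangle\big].
\label{group}
\end{align}
If instead $\bar b<-2\pi$, then $b_k\le-\pi$ on the disk. Equation~\eqref{pauli} gives $\|D_k\zeta_k\chi\|^2\ge\pi\langle\zeta_k^2\rangle$, and Eq.~\eqref{group} follows again.

Integrate Eq.~\eqref{group} over the cell and sum over groups, using $(N-1)(1/N+c/4\pi)=\rho_c+\epsilon$. The fixed atom adds at most $C\sigma^{-2}$ to $\nu(\bm y)$. Multiply by one value of $\theta\in[0,1]$ taken on the cell. Restoring the variation of $\theta$ costs $O(\delta)\langle1+m\rangle$. For small $\delta$ we obtain
\begin{align}
\langle\theta\,(\nu-\rho_c-\epsilon)\rangle\le{}&\frac2c\sum_k\|\zeta_kD_k\chi\|^2\nonumber\\
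&+C_\epsilon\langle\sigma^{-2}+\sigma^{-4}m\rangle .
\label{local}
\end{align}
This is trivially true on cells where $\theta\equiv0$. It therefore holds after summing over all cells.

Step 3: integration. Integrate Eq.~\eqref{local} against $Y(\bm x_0-\bm y)$, using $\int Y=1$ and $Y*\zeta^2=w\le\delta$. Let $1_\sigma$ be the indicator of the disk of radius $\sigma$. Since $1_\sigma\le1_{2\sigma}*\zeta^2$, we have $Y*1_\sigma\le4\pi\sigma^2e^{2\sigma\delta}w\le13\sigma^2w$. Hence $\int Ym\le13\sigma^2\varrho(\bm x_0)$. Equations~\eqref{Lam} and \eqref{kato} now give
\begin{align*}
\langle\varrho(\bm x_0)\rangle\le{}&(\rho_c+2\epsilon)\langle1\rangle+\frac{2\delta}c\sum_k\|D_k\chi\|^2\\
&+C_\epsilon\sigma^{-2}\langle1+13\varrho(\bm x_0)\rangle .
\end{align*}
Taking $\sigma$ large and then $\delta$ small proves Eq.~\eqref{density}.

\emph{Gap.}---Let $\mathcal H\Psi=e\Psi$ with $\|\Psi\|=1$, and set $\chi_j=D_j\Psi$. Then $\sum_j\|\chi_j\|^2=e$ and $D_k\chi_j=D_j\chi_k$. Therefore
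\[
e^2=\sum_{j,k}\Big(\|D_k\chi_j\|^2+\langle\chi_j,[D_j,D_k^\dagger]\chi_k\rangle\Big).
\]
Both $Y$ and $\zeta^2$ have nonnegative Fourier transforms, so the matrix $w_{jk}$ is positive semidefinite in every configuration. We drop it from Eq.~\eqref{comm}, together with the terms $\|D_j\chi_j\|^2$:
\[
e^2\ge\sum_j\Big[\sum_{k\ne j}\|D_k\chi_j\|^2+4\pi\langle\chi_j,[1-\varrho(\bm x_j)]\chi_j\rangle\Big].
\]
Each $\chi_j$ keeps the exchange symmetry among the atoms $k\ne j$. We apply Eq.~\eqref{density} with $\bm x_0=\bm x_j$ and integrate over $\bm x_j$. The result is
\begin{equation}
e^2\ge4\pi(1/N-3\epsilon)\,e .
\end{equation}
With $\epsilon=(1-\kappa)/3N$, every nonzero eigenvalue of $\mathcal H$ is at least $4\pi\kappa/N$, for all $L\ge L_0$. Together with the lattice limit and the count of zero modes, this proves the theorem. \hfill$\square$

\end{document}
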